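\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}

\title[Defect and finite generation]{Defect and finite generation of associated graded rings along a valuation: a proof by approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cutkosky proved that a finite separable extension of a valuation dominating a two dimensional excellent local domain has no defect exactly when, after blowing up to regular local rings, the extension of associated graded rings is finitely generated. We give a short proof of both implications, which uses neither generating sequences nor a monomialization theorem for extensions. Finite generation gives a uniform rate of approximation by a vector space of dimension $ef$. This excludes defect for rank 1 valuations on Noetherian local domains of any dimension. The converse comes from one length computation in an integral closure. We also recover Cutkosky's theorem that finite generation excludes splitting.
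\end{abstract}

\maketitle

Let $\nu$ be a valuation of a field $K$, with value group $\Phi_\nu$, valuation ring $V_\nu$, maximal ideal $m_\nu$ and residue field $k_\nu$. Local rings other than valuation rings are taken to be Noetherian. We write $m_R$ and $k_R$ for the maximal ideal and residue field of a local ring $R$. If $R$ has quotient field $K$ and is dominated by $\nu$, its associated graded ring along $\nu$ (Teissier \cite{T}) is the domain
$$
\gr_\nu(R)=\bigoplus_{\gamma\in\Phi_\nu}\{g\in R\mid\nu(g)\ge\gamma\}/\{g\in R\mid \nu(g)>\gamma\}.
$$
The class of $g\ne0$ in degree $\nu(g)$ is denoted by $\ini(g)$. A \emph{blow up of $R$ along $\nu$} will mean a local ring of a blow up of $R$ which is dominated by $\nu$. This is the localization at the center of $\nu$ of a ring $R[b_1,\dots,b_r]$ with $b_i\in V_\nu$.

Let $K^*$ be a finite separable extension of $K$ and let $\nu^*$ extend $\nu$ to $K^*$. Put $e=[\Phi_{\nu^*}:\Phi_\nu]$ and $f=[k_{\nu^*}:k_\nu]$. The local degree $n$ is the degree of the extension of henselizations. The defect $\delta(\nu^*/\nu)\ge 0$ is defined by Ostrowski's formula
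$$
n=e\,f\,p^{\delta(\nu^*/\nu)},
$$
where $p$ is the characteristic of $k_\nu$. When $p=0$ one has $n=ef$ and $\delta(\nu^*/\nu)=0$. Thus there is no defect if and only if $n\le ef$.

For defectless extensions in dimension two, finite generation of the extension of graded rings after blowing up was obtained in \cite{GHK} and \cite{GK} for function fields over an algebraically closed field, and in \cite{C2} for excellent rings. Function fields of characteristic zero and any dimension are treated in \cite{C3}. Cutkosky found that in dimension two this property characterizes the absence of defect. Our purpose is to give a simpler proof of his result, Theorem 0.1 of \cite{C1}.

\begin{Theorem}\label{Main}
Let $R$ be an excellent local domain of dimension 2 with quotient field $K$, and let $K^*/K$ be finite and separable. Let $S$ be a local domain of dimension 2 which has quotient field $K^*$ and dominates $R$. Let $\nu^*$ be a valuation of $K^*$ dominating $S$, and put $\nu=\nu^*|K$. In the one case where $\nu^*$ is discrete of rank 1 and $k_{\nu^*}$ is finite over $k_R$, assume that some blow up of $S$ along $\nu^*$ is regular. Then the following are equivalent.
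\begin{enumerate}
\item[a)] $\delta(\nu^*/\nu)=0$.
\item[b)] There are regular blow ups $R_1$ of $R$ along $\nu$ and $S_1$ of $S$ along $\nu^*$ such that $S_1$ dominates $R_1$ and $\gr_{\nu^*}(S_1)$ is a finitely generated $\gr_\nu(R_1)$-algebra.
\end{enumerate}
\end{Theorem}

The proviso in the discrete case is not written in \cite{C1}, but it costs no generality, since it is a part of b). It holds whenever $S$ is excellent, as is assumed in the monomialization theorem of \cite{C2}. An example in Section \ref{SecEx} shows that for arbitrary $S$ the statement is false without it.

The proof of b) $\Rightarrow$ a) in \cite{C1} constructs the generating sequences of \cite{CV} in both rings and shows that they eventually match. It then follows them through quadratic transforms, and reads off the defect from a degree formula of \cite{C2}. We replace this by the following proposition, whose proof takes less than a page and needs no regularity, excellence or restriction on the dimension. As far as we know it is new in this generality.

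\begin{Proposition}\label{PropA}
Let $K^*/K$ be finite and separable, let $\nu^*$ be a rank 1 valuation of $K^*$, and put $\nu=\nu^*|K$. Let $R\subset S$ be local domains dominated by $\nu^*$, with quotient fields $K$ and $K^*$. If $\gr_{\nu^*}(S)$ is a finitely generated $\gr_\nu(R)$-algebra, then $\delta(\nu^*/\nu)=0$.
\end{Proposition}

The idea is that there is always a $K$-subspace $W\subset K^*$ of dimension $ef$ such that the value of any nonzero element can be raised by subtracting an element of $W$. Finite generation bounds the gain in value from below. Hence $W$ is dense, and $n\le ef$. The passage from a uniform gain to density is a classical device of non-archimedean analysis (\cite{BGR}, Section 1.1.4).

The implication a) $\Rightarrow$ b) is quoted in \cite{C1} from \cite{C2}, where it is derived from strong monomialization. We prove it directly. For a regular blow up $R_1$ of $R$ along $\nu$, let $R_1^*$ be the localization, at the center of $\nu^*$, of the integral closure of $R_1$ in $K^*$. The essential case is the following.

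\begin{Proposition}\label{PropB}
Let $R$, $K^*$ and $\nu^*$ be as in Theorem \ref{Main}. Suppose that $\nu$ has rational rank 1, $k_\nu$ is algebraic over $k_R$ and $\delta(\nu^*/\nu)=0$. Given a finite set $F^*\subset V_{\nu^*}$, there is a regular blow up $R_1$ of $R$ along $\nu$ such that $R_1^*$ is regular of dimension 2 and contains $F^*$, and $\gr_{\nu^*}(R_1^*)$ is a free $\gr_\nu(R_1)$-module of rank $ef$.
\end{Proposition}

The normal form reached in its proof, and the idea of comparing a local multiplicity with $efp^\delta$, are due to Cutkosky and Piltant \cite{CP} and Cutkosky \cite{C2}. The use of the rings $R_1^*$ goes back to Abhyankar \cite{Ab2}. The saving here is that we blow up only in $K$, and that the required bound on the multiplicity comes from one characteristic polynomial.

Approximation also yields the second theorem of \cite{C1}, Theorem 0.5 there.

\begin{Theorem}\label{Split}
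In the situation of Theorem \ref{Main}, let $R$ and $S$ be regular and let $\nu^*$ be nondiscrete of rational rank 1. If $\gr_{\nu^*}(S)$ is a finitely generated $\gr_\nu(R)$-algebra, then $\delta(\nu^*/\nu)=0$, $S=R^*$, and $\nu^*$ is the only extension of $\nu$ to $K^*$ which dominates $S$.
\end{Theorem}

Section \ref{SecPre} collects classical facts. Theorem \ref{Main} is proved in Sections \ref{SecA} and \ref{SecB}, and does not depend on the last two sections. No result of \cite{C1}, \cite{C2}, \cite{C3}, \cite{CP} or \cite{CV} is used.

\section{Local degree and blowing up}\label{SecPre}

Besides standard commutative algebra, as in \cite{M}, we use the following facts.

\smallskip
(A) \emph{Local degrees} (\cite{E}, Sections 2 and 17; \cite{Ne}, Chapter II, Sections 8 and 9). Let $\nu_1=\nu^*,\nu_2,\dots,\nu_r$ be the extensions of $\nu$ to the finite separable extension $K^*$, with local degrees $n_1=n,n_2,\dots,n_r$. Then $\sum n_j=[K^*:K]$. If $\nu$ has rank 1, the completions satisfy $K^*\otimes_K\hat K=\prod_j\hat K_j^*$ and $n_j=[\hat K_j^*:\hat K]$.

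\smallskip
(B) \emph{Discrete valuations} (\cite{Se}, Chapter I, Proposition 10). Let $V$ be a discrete valuation ring (DVR) whose integral closure in a finite extension of its quotient field is finite over $V$. This holds if $V$ is excellent. Then the sum of the products $ef$ over all extensions of $V$ equals the degree of the field extension.

\smallskip
(C) \emph{Abhyankar's inequality} (\cite{Ab1}, Theorem 1). Let $A$ be a local domain of dimension 2, dominated by a valuation $\mu$ of its quotient field. The rational rank of $\mu$ plus ${\rm trdeg}(k_\mu/k_A)$ is at most 2. If equality holds, then $\Phi_\mu$ is a finitely generated group and $k_\mu$ is a finitely generated field over $k_A$.

\smallskip
(D) \emph{Resolution} (\cite{L} and \cite{Ab1}, Theorem 2). Suppose also that $A$ is excellent, and let $F\subset V_\mu$ be finite. There is a regular blow up $A_1$ of $A$ along $\mu$ in which every nonzero element of $F$ is a unit times a monomial in one regular system of parameters. By the dimension formula, $\dim A_1=2-{\rm trdeg}(k_{A_1}/k_A)$. So if $k_\mu$ is algebraic over $k_A$, then $\dim A_1=2$ and $k_{A_1}$ is finite over $k_A$.

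\smallskip
(E) \emph{Valuation independence} (the usual proof that $ef\le [K^*:K]$; \cite{ZS}, Chapter VI, Section 11). Choose $t_1,\dots,t_e\in K^*$ whose values represent $\Phi_{\nu^*}/\Phi_\nu$, and $w_1,\dots,w_f\in V_{\nu^*}$ whose residues are a basis of $k_{\nu^*}$ over $k_\nu$. Let $z_1,\dots,z_{ef}$ be the products $t_iw_j$, and let $W=\sum Kz_i$. Then
\begin{equation}\label{indep}
\nu^*\Big(\sum a_iz_i\Big)=\min_i\nu^*(a_iz_i)\quad\text{for all }a_i\in K.
\end{equation}
Moreover,
\begin{equation}\label{gain}
\text{for every }0\ne g\in K^*\text{ there is }w\in W\text{ with }\nu^*(g-w)>\nu^*(g).
\end{equation}
Indeed, some $g/(at_i)$ with $a\in K$ has value 0, and its residue is a $k_\nu$-linear combination of the residues of the $w_j$.

\smallskip
We need a familiar refinement of (D).

\begin{Lemma}\label{Mon}
In {\rm (D)}, suppose that $k_\mu$ is algebraic over $k_A$. Then $A_1\supset F$ and its regular parameters $u,v$ can be chosen with the following properties.
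\begin{enumerate}
\item[1)] If $\mu$ has rational rank 1, every nonzero element of $F$ is a unit times a power of $u$.
\item[2)] If $\mu$ has rational rank 2, then $\gr_\mu(A_1)=k_{A_1}[\ini(u),\ini(v)]$. If $\mu$ has rank 2, then also $\mu(v)>N\mu(u)$ for all integers $N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1) Start from (D). If $\mu(u)<\mu(v)$, the quadratic transform along $\mu$ has regular parameters $u,v/u$, and monomials remain monomials. The same holds with $u$ and $v$ exchanged. Since $\mu(v)/\mu(u)$ is rational, Euclid's algorithm leads to $\mu(u)=\mu(v)$. In the next quadratic transform, $u$ is a regular parameter and $v/u$ is a unit.

2) Add to $F$ two elements with rationally independent values. If $\mu$ has rank 2, take one of these values in the proper nonzero convex subgroup $\Delta$. Apply (D). Then $\mu(u)$ and $\mu(v)$ are rationally independent. Let $0\ne g\in A_1$.

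In rank 1, choose $N$ so that all elements of $m_{A_1}^N$ have value greater than $\mu(g)$. Modulo $m_{A_1}^N$, the element $g$ is a sum of units times distinct monomials. These terms have distinct values, so $\ini(g)$ is the initial form of one of them.

In rank 2, exactly one of $\mu(u),\mu(v)$ lies in $\Delta$, say $\mu(u)$. Then $\mu(v)>N\mu(u)$ for all $N$. Write $g=v^b(\gamma u^a+vh)$ with $\gamma$ a unit and $h\in A_1$. Then $\ini(g)=\ini(\gamma u^av^b)$.
\end{proof}

\section{Finite generation excludes defect}\label{SecA}

\begin{proof}[Proof of Proposition \ref{PropA}]
Regard values as real numbers. For any bound $\gamma$, all elements of some power $m_S^N$ have value at least $\gamma$. As $S/m_S^N$ has finite length,
\begin{equation}\label{finite}
\text{$\nu^*$ takes only finitely many values less than $\gamma$ on $S$.}
\end{equation}

Let $\ini(s_1),\dots,\ini(s_m)$ generate the $\gr_\nu(R)$-algebra $\gr_{\nu^*}(S)$. Take $z_i$ and $W$ as in (E), with $z_1=1$. Given $\varepsilon>0$, call $g\in K^*$ \emph{good} if
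$$
\nu^*(g-w)\ge\nu^*(g)+\varepsilon\quad\text{for some }w\in W.
$$
By (\ref{gain}), we can fix $\varepsilon>0$ so that the finitely many elements $s_j$ and $z_iz_j$ are all good. We will show that every element of $K^*$ is good.

A $K$-multiple of a good element is good. Adding approximations shows that
\begin{equation}\label{sum}
\begin{array}{l}
g\text{ is good if }g=g_1+\cdots+g_l+h,\text{ where the }g_i\text{ are good,}\\
\nu^*(g_i)\ge\nu^*(g)\text{ for all $i$, and }\nu^*(h)\ge\nu^*(g)+\varepsilon.
\end{array}
\end{equation}

\emph{Products of good elements are good.} Let $g,g'$ be good and nonzero, with approximations $w=\sum a_iz_i$ and $w'=\sum a_j'z_j$. Then $\nu^*(w)=\nu^*(g)$, so $\nu^*(a_iz_i)\ge\nu^*(g)$ by (\ref{indep}). Likewise $\nu^*(a_j'z_j)\ge\nu^*(g')$. Hence (\ref{sum}) applies to
$$
gg'=\sum_{i,j}a_ia_j'z_iz_j+\big((g-w)g'+w(g'-w')\big).
$$
In particular, all monomials $as_1^{i_1}\cdots s_m^{i_m}$ with $a\in R$ are good.

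\emph{Elements of $S$ are good.} Let $0\ne g\in S$. By the choice of the $s_j$, we can subtract from $g$ finitely many such monomials, each of value $\nu^*(g)$, and obtain an element of $S$ of larger value. Repeat this with the remainder. By (\ref{finite}), after finitely many steps the remainder has value at least $\nu^*(g)+\varepsilon$. So $g$ is good by (\ref{sum}).

The ring $S\otimes_RK$ is a domain of finite dimension over $K$, so it is the field $K^*$. Thus every element of $K^*$ is a $K$-multiple of an element of $S$, and is good. Applying this to $g$, then to $g-w$, and so on, we see that $W$ is dense in $K^*$. The subspace $\sum\hat Kz_i$ of $\hat K_1^*$ is therefore dense. It is also closed, being finite dimensional over a complete field. By (A), $n=[\hat K_1^*:\hat K]\le ef$.
\end{proof}

\begin{proof}[Proof of {\rm b) $\Rightarrow$ a)} in Theorem \ref{Main}]
If $\nu$ has rank 1, apply Proposition \ref{PropA} to $R_1\subset S_1$.

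Otherwise $\nu$ has rank 2 and $k_\nu$ is algebraic over $k_R$, by (C). In this case there is never a defect. Apply Lemma \ref{Mon} to $A=R$, and let $P$ be the height one prime of $V_\nu$. Then $P\cap A_1$ contains $v$ but not $u$, so it equals $(v)$. The valuation rings $(V_\nu)_P$ and $V_\nu/P$ birationally dominate, and hence equal, the excellent DVRs $(A_1)_{(v)}$ and $A_1/(v)$.

The extensions $\nu_j$ of $\nu$ correspond to the pairs $(\mu,\bar\mu)$, where $\mu$ extends $(V_\nu)_P$ to $K^*$ and $\bar\mu$ extends $V_\nu/P$ to $k_\mu$. The indices are $e(\nu_j)=e(\mu)e(\bar\mu)$ and $f(\nu_j)=f(\bar\mu)$. Using (B) twice,
$$
\sum_je(\nu_j)f(\nu_j)=\sum_\mu e(\mu)\sum_{\bar\mu}e(\bar\mu)f(\bar\mu)=\sum_\mu e(\mu)f(\mu)=[K^*:K]=\sum_jn_j.
$$
Since $e(\nu_j)f(\nu_j)\le n_j$ for each $j$, we get $n=ef$.
\end{proof}

\section{No defect implies finite generation}\label{SecB}

We keep the assumptions of Theorem \ref{Main}. A statement holds \emph{for large $R_1$} if it holds for all regular blow ups $R_1$ of $R$ along $\nu$ which contain a suitable finite subset of $V_\nu$. The integral closure of $R_1$ in $K^*$ is finite over $R_1$. So $R_1^*$ is normal and essentially of finite type over $R$, and $\dim R_1^*=\dim R_1$ by going down.

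\begin{Lemma}\label{Large}
{\rm 1)} Any given $g\in V_{\nu^*}$ lies in $R_1^*$ for large $R_1$.

{\rm 2)} If $\nu$ has rank 1, then $\dim_{k_{R_1}}R_1^*/m_{R_1}R_1^*\le n$ for large $R_1$.
\end{Lemma}

\begin{proof}
1) The ring $V_{\nu^*}$ is a localization of the integral closure of $V_\nu$ in $K^*$. So $g=g_1/g_2$ with $g_1,g_2$ integral over $V_\nu$ and $\nu^*(g_2)=0$. It suffices that $R_1$ contain the coefficients of the two integral equations.

2) By the approximation theorem, there is $t\in K^*$ with $\nu_1(t)>0$ and $\nu_j(t)=0$ for $j>1$. Let $\chi\in K[X]$ be the characteristic polynomial of multiplication by $t$ on $K^*$. By (A), $\chi=\prod\chi_j$ over $\hat K$, where $\chi_j$ is monic of degree $n_j$ and all its roots have value $\nu_j(t)$. Hence $\chi\in V_\nu[X]$, and $0$ is a root of multiplicity exactly $n$ of its reduction $\bar\chi$.

Suppose that $R_1$ contains the coefficients of $\chi$. Then $t$ lies in the integral closure $T$ of $R_1$ in $K^*$. The ring $T$ is normal of dimension at most 2, hence Cohen--Macaulay, hence free over the regular ring $R_1$. So $\bar\chi$ is the characteristic polynomial of $t$ on $T/m_{R_1}T$. Now $R_1^*/m_{R_1}R_1^*$ is a direct factor of $T/m_{R_1}T$ on which $t$ is nilpotent. Its dimension is therefore at most $n$.
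\end{proof}

\begin{proof}[Proof of Proposition \ref{PropB}]
The group $\Phi_{\nu^*}/\Phi_\nu$ is a finite subquotient of $\mathbb Q$, so it is cyclic. Choose $0\ne x_0\in m_{\nu^*}$ whose value generates it, and write $x_0^e=\eta a$ with $a\in V_\nu$ and $\eta$ a unit of $V_{\nu^*}$. Let $w_1,\dots,w_f$ be as in (E). By Lemmas \ref{Mon} and \ref{Large}, there is $R_1$, with regular parameters $u,v$, such that:
\begin{itemize}
\item $a$ is a unit of $R_1$ times a power $u^m$;
\item $B=R_1^*$ contains $F^*$, $\eta$, $\eta^{-1}$ and $w_1,\dots,w_f$;
\item $\dim_{k_{R_1}}B/(u,v)\le n=ef$.
\end{itemize}
We have $e\nu^*(x_0)=m\nu(u)$, and $\nu^*(x_0)$ has order $e$ modulo $\Phi_\nu$. So $m$ is prime to $e$. Choose integers $b,c$ with $bm+ce=1$, and put $x=x_0^bu^c$. Then $\nu^*(x)$ generates $\Phi_{\nu^*}/\Phi_\nu$, and
$$
u=\gamma x^e\quad\text{with $\gamma$ a unit of }B.
$$
Since $B$ is normal, $x\in B$. The elements $v,x$ are a system of parameters of the Cohen--Macaulay ring $B$, so $x$ is a nonzerodivisor modulo $v$. Writing $\ell$ for length over $B$, we obtain
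$$
ef\ \ge\ \dim_{k_{R_1}}B/(x^e,v)\ =\ e\cdot[k_B:k_{R_1}]\cdot\ell\big(B/(x,v)\big).
$$
The residues of the $w_j$ are linearly independent over $k_{R_1}$, so $[k_B:k_{R_1}]\ge f$. It follows that these residues are a basis of $k_B$, and that $m_B=(x,v)$. Thus $B$ is regular.

Let $z_1,\dots,z_{ef}$ be the products $x^iw_j$ with $0\le i<e$. They satisfy (\ref{indep}), and they span $B/(x^e,v)=B/m_{R_1}B$. Hence $B=\sum R_1z_i+m_{R_1}^NB$ for every $N$. Given $0\ne g\in B$, take $N$ so large that all elements of $m_{R_1}^NB$ have value greater than $\nu^*(g)$. Then $\ini(g)=\ini(\sum a_iz_i)$ with $a_i\in R_1$. By (\ref{indep}), this is the sum of the $\ini(a_i)\ini(z_i)$ of least degree. So the $\ini(z_i)$ generate $\gr_{\nu^*}(B)$ as a $\gr_\nu(R_1)$-module. They are linearly independent, again by (\ref{indep}).
\end{proof}

It remains to bring in the ring $S$. If $S$ is essentially of finite type over $R$, the next lemma is trivial: take generators for $F^*$, and then $S\subset B$. The general case is a variant of the analytic proof of Zariski's main theorem (compare \cite{N}, Section 37).

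\begin{Lemma}\label{Contain}
There is a finite set $F^*\subset S$ with the following property. Let $B\supset F^*$ be a two dimensional regular local ring with quotient field $K^*$, essentially of finite type over $R$ and dominated by $\nu^*$. Then either $S\subset B$, or $\nu^*$ is discrete of rank 1 and $k_{\nu^*}$ is finite over $k_R$.
\end{Lemma}

\begin{proof}
A system of parameters $a,b$ of $S$ is analytically independent, so $S[a/b]/m_SS[a/b]$ is a polynomial ring $k_S[X]$. Hence some valuation $\mu$ of $K^*$ dominates $S$ and has $k_S(X)\subset k_\mu$. By (C), applied to $\mu|K$, the field $k_\mu$ is finitely generated of transcendence degree 1 over $k_R$. Thus $k_S$ is finite over $k_R$. Let $F^*$ consist of generators of $m_S$ and lifts of a basis of $k_S$ over $k_R$.

The ring $C$ generated by $S$ and $B$ satisfies $C=B+m_BC$. So its localization $S'$ at the center of $\nu^*$ has maximal ideal $m_BS'$ and residue field $k_B$, which is finite over $k_R$ by the dimension formula. As $S'$ is a blow up of $S$, it is Noetherian of dimension 1 or 2.

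If $\dim S'=1$, the Krull--Akizuki theorem gives the second alternative. If $\dim S'=2$, the surjection $\hat B\to\hat S'$ is an isomorphism, since $\hat B$ is a domain of dimension 2. For $g/h\in S'$ with $g,h\in B$, we then have $g\in h\hat B\cap B=hB$. So $S\subset S'=B$.
\end{proof}

\begin{proof}[Proof of {\rm a) $\Rightarrow$ b)} in Theorem \ref{Main}]
A local subring of $K^*$ which is dominated by $\nu^*$, is essentially of finite type over $R$ and contains $S$ is a blow up of $S$ along $\nu^*$. We distinguish three cases. In the first two $V_{\nu^*}$ is a DVR, and $\gr_{\nu^*}(V_{\nu^*})=k_{\nu^*}[\ini(\pi)]$ for a uniformizer $\pi$.

\emph{The field $k_\nu$ is transcendental over $k_R$.} By (D), choose $R_1$ containing an element with transcendental residue. Then $R_1$ and $R_1^*$ are DVRs, so they are $V_\nu$ and $V_{\nu^*}$. Take $S_1=V_{\nu^*}$. Its graded ring is finitely generated over $k_\nu=k_{R_1}$.

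\emph{The valuation $\nu^*$ is discrete of rank 1 and $k_{\nu^*}$ is finite over $k_R$.} Take any regular blow ups $R_1$ of $R$ and $S_1$ of $S$ along the valuations. Either $S_1=V_{\nu^*}$, or $V_{\nu^*}$ is the union of the quadratic transforms of $S_1$ along $\nu^*$ (\cite{Ab1}, Lemma 12). So we may assume that $R_1\subset S_1$. For $0\ne g\in m_R$, the ring $k_{\nu^*}[\ini(\pi)]$ is a finite module over the Noetherian ring $k_R[\ini(g)]\subset\gr_\nu(R_1)$. Hence so is its submodule $\gr_{\nu^*}(S_1)$.

\emph{All other valuations.} Take $F^*$ from Lemma \ref{Contain}. In rational rank 1, take $R_1$ and $S_1=R_1^*$ from Proposition \ref{PropB}. In rational rank 2, take any regular $R_1$, and let $S_1$ be the ring given by Lemma \ref{Mon} for $A=R_1^*$ and $F=F^*$; its graded ring is finitely generated over $k_R$. In both situations $S\subset S_1$ by Lemma \ref{Contain}, so b) holds.
\end{proof}

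\section{Finite generation excludes splitting}\label{SecSplit}

We now prove Theorem \ref{Split}. The extension of $\nu^*$ to $\hat S$ is as in \cite{Sp}, and the use of Chevalley's lemma to lift generators is as in \cite{T}. The first step repeats the argument of Lemma 4.1 of \cite{C1}.

\begin{proof}[Proof of Theorem \ref{Split}]
The defect vanishes by Proposition \ref{PropA}. By (C), $k_{\nu^*}$ is algebraic over $k_R$. For nonzero $g\in S$ and $h\in m_R$, some $g^a/h^b$ with $a>0$, $b\ge0$ has value 0. The minimal polynomial of its residue shows that $\ini(g)$ is integral over $k_R[\ini(h)]$. So $\gr_{\nu^*}(S)$ is a finite $\gr_\nu(R)$-module, say with generators $\ini(s_1),\dots,\ini(s_m)$.

If $\nu_j$ dominates $S$, the inclusion $S\to\hat K_j^*$ extends by continuity to the $m_S$-adic completion $\hat S$. For $j=1$ this extension is injective. Otherwise its image would be a one dimensional local domain dominated by the valuation, and $\nu^*$ would be discrete by Krull--Akizuki. Thus $\hat S\subset\hat K_1^*$, and likewise $\hat R\subset\hat K$. By Chevalley's lemma (\cite{ZS}, Chapter VIII, Theorem 13), a sequence in $R$ whose values tend to infinity tends to $0$ in $\hat R$.

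Subtracting initial forms indefinitely and using (\ref{finite}), we can therefore write every $g\in S$ as
\begin{equation}\label{expand}
g=\sum_ja_js_j\quad\text{with }a_j\in\hat R\text{ and }\nu^*(a_js_j)\ge\nu^*(g).
\end{equation}
As $m_R\hat S\cap S=m_RS$, the $s_j$ span $S/m_RS$ over $k_R$. So $\hat S$ is finite over $\hat R$, generated by the $s_j$ (\cite{M}, Theorem 8.4).

Let $L\subset\hat K$ be the quotient field of $\hat R$, and let $W$ be as in (E). By (\ref{gain}), choose $y_i\in W$ with $\nu^*(s_i-y_i)>\nu^*(s_i)$. Clearing a denominator from $R$ and applying (\ref{expand}) gives
$$
s_i-y_i=\sum_jc_{ij}s_j\quad\text{with }c_{ij}\in L\text{ and }\nu^*(c_{ij}s_j)>\nu^*(s_i).
$$
The matrix $(c_{ij})$ is conjugate to $(c_{ij}s_j/s_i)$, whose entries have positive value. So $I-(c_{ij})$ has nonzero determinant, and every $s_i$ lies in $LW$. Thus $\hat S\subset LW$, and $\hat S$ has rank at most $ef$ over $\hat R$.

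Consider the map $\hat S\otimes_{\hat R}\hat K\to\prod\hat K_j^*$, where the product is over the $\nu_j$ which dominate $S$. Its image contains that of $S\otimes_R\hat K=K^*\otimes_K\hat K$, so it is surjective by (A). The sum of these $n_j$ is therefore at most $ef=n_1$, and only $\nu_1=\nu^*$ occurs.

Finally, $S$ is normal, so it dominates $R^*$. By excellence, $\widehat{R^*}$ is a normal domain, and it is finite over $\hat R$. It injects into $\hat S$, because the kernel is a prime lying over $0\subset\hat R$. Its quotient field contains $LW\supset\hat S$, and $\hat S$ is integral over it. So $\widehat{R^*}=\hat S$, and $R^*=S$ as at the end of the proof of Lemma \ref{Contain}.
\end{proof}

\section{An example in the discrete case}\label{SecEx}

We show that the proviso in Theorem \ref{Main} cannot be omitted, even when $K=K^*$. The construction combines the use of derivations in \cite{FR} with Nagata's gluing of two maximal ideals (\cite{N}, Appendix, Example 2).

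Let $k$ be a field, let $z\in xk[[x]]$ be transcendental over $k(x)$, and let $\nu$ be the $x$-adic valuation of $K=k(x,z)\subset k((x))$. Put $V=V_\nu$, $\partial=\partial/\partial z$ and, for $N\ge 0$,
$$
B_N=\{g\in V\mid\nu(\partial g)\ge-N\}.
$$
Each $B_N$ is a ring with the single maximal ideal $B_N\cap m_\nu$, and $V=\bigcup B_N$. No $B_N$ equals $V$: for a suitable truncation $z'\in k[x]$ of $z$, the element $(z-z')/x^{N+1}$ lies in $V\setminus B_N$.

Let $B=B_0$. Every nonzero element of $B$ divides a power of $x$ in $B$, and $g\mapsto(g,\partial g)$ embeds $B/x^NB$ in $(V/x^NV)^2$. So all nonzero ideals of $B$ have finite codimension over $k$, and $B$ is Noetherian of dimension 1.

Let $A=k[x,z]_{(x-1,z)}$ and $D=A\cap B\supset k[x,z]$. The ideals $\mathfrak m=D\cap m_A$ and $\mathfrak n=D\cap m_B$ are distinct and have residue field $k$. An element outside both is a unit, so they are the only maximal ideals. Clearly $D_{\mathfrak m}=A$. Also $D_{\mathfrak n}=B$. Indeed, let $g\in B$ have denominator $q\in k[x,z]$, choose $c\in k[x,x^{-1}]$ with $\nu(1-cq)>0$, and put $h=1-(1-cq)^M$. For large $M$ we have $h\in D\setminus\mathfrak n$ and $hg\in D$. Thus $D$ is Noetherian of dimension 2.

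Put $S=k+(\mathfrak m\cap\mathfrak n)$. Then $D=S+kx$, so by the Eakin--Nagata theorem $S$ is a Noetherian local domain of dimension 2. It is dominated by $\nu$. It dominates a localization $R$ of $k[x(x-1),x^2(x-1),z]$ at a maximal ideal, and $R$ is excellent of dimension 2 with quotient field $K$.

With $K^*=K$ there is no defect. Suppose that $S_1$ were a regular blow up of $S$ along $\nu$. Being normal, it would contain $D$, and hence $B$. By Krull--Akizuki it would be a DVR, so $S_1=V$. But every blow up of $S$ along $\nu$ lies in some $B_N\ne V$. So no such $S_1$ exists.

\end{document}
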